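\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, amscd}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{\bf The resolvent and the raising and lowering \\ maps of a tridiagonal pair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A,A^*$ be a tridiagonal pair on a vector space $V$, over any field. The eigenspaces of $A^*$ break $A$ into a raising part $R$, a flat part $F$, and a lowering part $L$. The split decomposition of $V$ provides another raising map $\cR$ and another lowering map $\cL$. Terwilliger found a formula that expresses $R,F,L$ through $\cR,\cL$ and also yields a family of relations between $\cR$ and $\cL$. We give a short proof of this formula. Taking one residue of $(\lambda I-A^*)^{-1}$, we factor each primitive idempotent of $A^*$ as a split projection flanked by two polynomials in $\cL$. The formula is read off from this factorization.
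\end{abstract}

\section{Introduction}
Tridiagonal pairs arose from the study of $Q$-polynomial distance-regular graphs, and were axiomatized by Ito, Tanabe, and Terwilliger \cite{ITT}. We start with the definition. Fix a field $\mathbb F$ and a vector space $V$ over $\mathbb F$ with $0<\dim V<\infty$.

\begin{definition}\label{def:TD}
\rm (See \cite[Definition~1.1]{ITT}.)
Two diagonalizable linear maps $A,A^*$ on $V$ form a {\it tridiagonal pair} provided that:
\begin{enumerate}
\item[\rm (i)] the eigenspaces of $A$ can be listed as $V_0,\ldots,V_d$ in such a way that $A^*V_i\subseteq V_{i-1}+V_i+V_{i+1}$ for all $i$;
\item[\rm (ii)] the eigenspaces of $A^*$ can be listed as $V^*_0,\ldots,V^*_\delta$ in such a way that $AV^*_i\subseteq V^*_{i-1}+V^*_i+V^*_{i+1}$ for all $i$;
\item[\rm (iii)] the only subspaces invariant under both $A$ and $A^*$ are $0$ and $V$.
\end{enumerate}
Here and below, a subspace whose index is out of range is zero.
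\end{definition}

\noindent For such a pair $d=\delta$ \cite[Lemma~4.5]{ITT}. Write $\theta_i$ for the eigenvalue of $A$ on $V_i$, and $\theta^*_i$ for that of $A^*$ on $V^*_i$.
\medskip

\noindent Two families of maps are attached to the pair. First, condition (ii) gives $A=R+F+L$, where $R,F,L$ send $V^*_i$ into $V^*_{i+1},V^*_i,V^*_{i-1}$, respectively. Second, $V$ is the direct sum of the subspaces
\begin{align}
U_i=(V^*_0+\cdots+V^*_i)\cap(V_i+\cdots+V_d)\qquad\qquad(0\le i\le d). \label{eq:U}
\end{align}
The maps $\cR,\cL$ that act on $U_i$ as $A-\theta_iI$, $A^*-\theta^*_iI$ send $U_i$ into $U_{i+1}$, $U_{i-1}$, respectively. Let $E^*_i$ and $F_i$ denote the projections onto $V^*_i$ and $U_i$ given by these two decompositions of $V$.
\medskip

\noindent In \cite{T}, Terwilliger determined how the two families are related. His central result \cite[Theorem~8.5]{T} expresses every block $E^*_iAE^*_j$ in terms of $\cR,\cL$. The blocks with $|i-j|\le1$ give commuting diagrams for $R,F,L$ \cite[Theorems~8.9--8.11]{T}. The blocks with $j-i\ge2$ give relations between $\cR,\cL$ \cite[Theorems~9.1,~9.2]{T}.
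\medskip

\noindent Our goal is a simpler proof of the central result, which appears below as Theorem~\ref{thm:main}. The proof in \cite{T}, the only one known to us, examines the products $F_iE^*_j$ and $E^*_iF_j$ separately. It shows that they vanish for $i>j$, treats the case $i=j$, derives two recurrences for $i<j$, and solves each by induction \cite[Lemmas~6.3, 6.4, 8.1, 8.3 and Propositions~8.2, 8.4]{T}. We replace these six results by the single equation
\begin{align}
E^*_k=P_kF_kQ_k, \label{eq:intro}
\end{align}
in which $P_k,Q_k$ are explicit polynomials in $\cL$. To get \eqref{eq:intro}, we invert $\lambda I-A^*$ by a telescoping sum and take the residue at $\lambda=\theta^*_k$. This also explains the two kinds of denominator in Terwilliger's formula: they are the factors to the left and to the right of $\lambda-\theta^*_k$ in a product $(\lambda-\theta^*_s)\cdots(\lambda-\theta^*_r)$. Our only input is the split decomposition, which is already needed to state the theorem.
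\medskip

\noindent We mention some related work. Computing functions of a block triangular matrix from its resolvent is a classical technique; see \cite[Section~4]{KK}, where the resulting formulas are traced to Rosenbloom and Davis. For a scalar bidiagonal matrix one obtains Opitz's formula for divided differences \cite[Section~4]{dB}. When all the eigenspaces have dimension one, the primitive idempotents are computed in a split basis in \cite[Section~4]{LS}. For some families of tridiagonal pairs of type~II, the transition matrices between split bases and eigenbases are found in \cite[Section~4]{CGT}. Equation \eqref{eq:intro} could also be assembled from the six results of \cite{T} listed above. Our contribution is to obtain it directly, so that they are no longer needed.
\medskip

\noindent Here is the plan of the paper. Sections~2, 3 fix the notation. In Section~4 we prove \eqref{eq:intro}. In Section~5 we deduce the main theorem and the commuting diagrams, and in Section~6 the relations between $\cR,\cL$. For completeness, Sections~7, 8 prove the two other theorems announced in the introduction of \cite{T}. These last two sections follow known methods, and the main theorem does not depend on them.

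\section{Preliminaries}
From now on $A,A^*$ is a tridiagonal pair on $V$, with eigenspaces listed as in Definition~\ref{def:TD} and with $d\ge1$. We write $I$ for the identity map and $[X,Y]$ for $XY-YX$. An empty sum is $0$ and an empty product is $1$.
\medskip

\noindent Let $E_i$ (resp.\ $E^*_i$) be the projection onto $V_i$ (resp.\ $V^*_i$) along the other eigenspaces of $A$ (resp.\ $A^*$). These projections are the {\it primitive idempotents}, and the sequence
\begin{align*}
\Phi=(A;\{E_i\}_{i=0}^d;A^*;\{E^*_i\}_{i=0}^d)
\end{align*}
is known as a {\it tridiagonal system}. Definition~\ref{def:TD} is unaffected if we reverse either list or exchange $A,A^*$. Hence the following are tridiagonal systems as well:
\begin{align*}
\Phi^\downarrow&=(A;\{E_i\}_{i=0}^d;A^*;\{E^*_{d-i}\}_{i=0}^d),\\
\Phi^\Downarrow&=(A;\{E_{d-i}\}_{i=0}^d;A^*;\{E^*_i\}_{i=0}^d),\\
\Phi^\times&=(A^*;\{E^*_{d-i}\}_{i=0}^d;A;\{E_{d-i}\}_{i=0}^d).
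\end{align*}

\begin{definition}
\rm (See \cite[Definition~4.1]{T}.) Put
\begin{align*}
R=\sum_{i=0}^{d-1}E^*_{i+1}AE^*_i,\qquad F=\sum_{i=0}^{d}E^*_iAE^*_i,\qquad L=\sum_{i=1}^{d}E^*_{i-1}AE^*_i.
\end{align*}
\end{definition}

\noindent Note that passing from $\Phi$ to $\Phi^\downarrow$ exchanges $R$ and $L$.

\section{The split decomposition and the maps $\cR,\cL$}
The subspaces $\{U_i\}_{i=0}^d$ in \eqref{eq:U} form the {\it split decomposition} for $\Phi$. In this section we record what we need about them.

\begin{lemma}\label{lem:split}
{\rm (See \cite[Theorem~4.6]{ITT}.)}
We have $V=U_0\oplus\cdots\oplus U_d$, and
\begin{align*}
(A-\theta_iI)U_i\subseteq U_{i+1},\qquad (A^*-\theta^*_iI)U_i\subseteq U_{i-1}\qquad\qquad(0\le i\le d).
\end{align*}
\end{lemma}

\begin{definition}
\rm (See \cite[Definitions~5.2,~6.1]{ITT}.)
Let $F_i$ be the projection onto $U_i$ along the other summands, with $F_i=0$ if $i<0$ or $i>d$. Put
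\begin{align*}
\cR=A-\sum_{i=0}^d\theta_iF_i,\qquad\qquad \cL=A^*-\sum_{i=0}^d\theta^*_iF_i.
\end{align*}
\end{definition}

\noindent Thus for $0\le i\le d$,
\begin{align}
A=\theta_iI+\cR\quad\text{and}\quad A^*=\theta^*_iI+\cL\qquad\text{on }U_i. \label{eq:act}
\end{align}
Lemma~\ref{lem:split} gives $\cR U_i\subseteq U_{i+1}$ and $\cL U_i\subseteq U_{i-1}$. By the second inclusion,
\begin{align}
F_i\cL^n=\cL^nF_{i+n}\qquad\qquad(i\in\mathbb Z,\ n\ge0). \label{eq:shift}
\end{align}

\section{A factorization of $E^*_k$}
We keep the above notation for $\Phi$. In this section we express $E^*_k$ in terms of $F_k$ and $\cL$.

\begin{definition}\label{def:PQ}
\rm For $0\le s\le k\le r\le d$ put
\begin{align*}
\cL_{k,s}=\frac{\cL^{k-s}}{(\theta^*_k-\theta^*_s)\cdots(\theta^*_k-\theta^*_{k-1})},\qquad\quad
\cL_{k,r}=\frac{\cL^{r-k}}{(\theta^*_k-\theta^*_{k+1})\cdots(\theta^*_k-\theta^*_r)}.
\end{align*}
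Both expressions give $\cL_{k,k}=I$. Further put
\begin{align*}
P_k=\sum_{s=0}^k\cL_{k,s},\qquad\qquad Q_k=\sum_{r=k}^d\cL_{k,r}.
\end{align*}
\end{definition}

\begin{proposition}\label{prop:fac}
For $0\le k\le d$ we have $E^*_k=P_kF_kQ_k$.
\end{proposition}
\begin{proof}
Fix a basis of $V$, and view our maps as matrices over the field $\mathbb F(\lambda)$ of rational functions. We claim that
\begin{align}
\sum_{h=0}^d\frac{E^*_h}{\lambda-\theta^*_h}
=\sum_{0\le s\le r\le d}\frac{\cL^{r-s}F_r}{(\lambda-\theta^*_s)\cdots(\lambda-\theta^*_r)}, \label{eq:res}
\end{align}
because each side is the inverse of $\lambda I-A^*$. This is clear for the left side. On the right side, $\cL^{r-s}F_r$ has image in $U_s$. So by \eqref{eq:act}, the product of $\lambda I-A^*$ and the $(s,r)$-summand is
\begin{align*}
\frac{\cL^{r-s}F_r}{(\lambda-\theta^*_{s+1})\cdots(\lambda-\theta^*_r)}
-\frac{\cL^{r-s+1}F_r}{(\lambda-\theta^*_s)\cdots(\lambda-\theta^*_r)}.
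\end{align*}
The sum over $s$ telescopes to $F_r$, since $\cL^{r+1}F_r=0$. The sum over $r$ is then $I$, as claimed.

Now multiply \eqref{eq:res} by $\lambda-\theta^*_k$ and set $\lambda=\theta^*_k$, which is possible because $\theta^*_0,\ldots,\theta^*_d$ are distinct. The left side becomes $E^*_k$. The $(s,r)$-summand becomes zero unless $s\le k\le r$. In that case it becomes $\cL_{k,s}\cL_{k,r}F_r$, which is $\cL_{k,s}F_k\cL_{k,r}$ by \eqref{eq:shift}.
\end{proof}

\begin{corollary}\label{cor:fac}
For $0\le k\le d$ the following hold.
\begin{enumerate}
\item[\rm (i)] $F_kE^*_k=F_kQ_k$ and $E^*_k=P_kF_kE^*_k$.
\item[\rm (ii)] The map $\Psi=\sum_{\ell=0}^dF_\ell E^*_\ell$ restricts to a bijection $V^*_k\to U_k$, whose inverse is the restriction of $P_k$.
\end{enumerate}
\end{corollary}
\begin{proof}
The polynomials $P_k,Q_k$ in $\cL$ have constant term $I$, so \eqref{eq:shift} gives $F_kP_kF_k=F_k=F_kQ_kF_k$. Together with Proposition~\ref{prop:fac}, this yields (i) and also $E^*_kF_k=P_kF_k$. Hence $P_kU_k\subseteq V^*_k$. On $V^*_k$ we have $\Psi=F_k$, so (ii) follows from $F_kP_kF_k=F_k$ and $P_kF_kE^*_k=E^*_k$.
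\end{proof}

\section{How $\cR,\cL$ determine $R,F,L$}
We are ready to prove the main theorem for $\Phi$. In this section and the next, $\sum'_s$ denotes the sum over the integers $s$ with $i-1\le s\le j$ and $0\le s\le d-1$.

\begin{theorem}\label{thm:main}
{\rm (See \cite[Theorem~8.5]{T}.)}
For $0\le i,j\le d$ we have
\begin{align*}
F_iE^*_iAE^*_j=S_{i,j}F_jE^*_j,
\end{align*}
where
\begin{align}
S_{i,j}=\sum_{i\le s\le j}\theta_s\,\cL_{i,s}\,\cL_{j,s}+\sideset{}{'}\sum_s\cL_{i,s+1}\,\cR\,\cL_{j,s}. \label{eq:S}
\end{align}
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:fac}(i), $F_iE^*_iAE^*_j=(F_iQ_iAP_jF_j)E^*_j$. For $s\le j$ the map $\cL_{j,s}F_j$ has image in $U_s$, so \eqref{eq:act}, \eqref{eq:shift} give
\begin{align*}
F_iQ_iAP_jF_j=\sum_{r=i}^d\sum_{s=0}^j\cL_{i,r}F_r(\theta_sI+\cR)\cL_{j,s}F_j.
\end{align*}
On $U_s$ the map $F_r(\theta_sI+\cR)$ is $\theta_sI$ if $r=s$, is $\cR$ if $r=s+1$, and is zero otherwise. Therefore the sum equals $S_{i,j}F_j$.
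\end{proof}

\noindent The cases $|i-j|\le1$ describe $R,F,L$.

\begin{theorem}\label{thm:diag}
{\rm (See \cite[Theorems~8.9--8.11]{T}.)}
Let $0\le i,j\le d$, and let $(X,i)$ be one of $(R,j+1)$, $(F,j)$, $(L,j-1)$. Then the diagram
\begin{align*}
\begin{CD}
V^*_j @>X>> V^*_i\\
@V\Psi VV @VV\Psi V\\
U_j @>>S_{i,j}> U_i
\end{CD}
\end{align*}
commutes, and its vertical arrows are bijections. Moreover
\begin{align*}
S_{j+1,j}&=\cR,\\
S_{j,j}&=\theta_jI+\frac{\cR\cL}{\theta^*_j-\theta^*_{j-1}}+\frac{\cL\cR}{\theta^*_j-\theta^*_{j+1}},\\
S_{j-1,j}&=\frac{\theta_j-\theta_{j-1}}{\theta^*_{j-1}-\theta^*_j}\,\cL
+\frac{\cR\cL^2}{(\theta^*_j-\theta^*_{j-1})(\theta^*_j-\theta^*_{j-2})}\\
&\qquad-\frac{\cL\cR\cL}{(\theta^*_{j-1}-\theta^*_j)^2}
+\frac{\cL^2\cR}{(\theta^*_{j-1}-\theta^*_j)(\theta^*_{j-1}-\theta^*_{j+1})},
\end{align*}
where any term containing $\theta^*_{-1}$ or $\theta^*_{d+1}$ is to be omitted.
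\end{theorem}
\begin{proof}
For $v\in V^*_j$ we have $Xv=E^*_iAv$, so $\Psi Xv=F_iE^*_iAE^*_jv=S_{i,j}\Psi v$ by Theorem~\ref{thm:main}. The vertical arrows are bijections by Corollary~\ref{cor:fac}(ii). The three formulas are \eqref{eq:S} written out. The omitted terms are those with $s=-1$ or $s=d$.
\end{proof}

\section{Some relations between $\cR,\cL$}
We stay with the system $\Phi$, and turn to the cases $j-i\ge2$ of Theorem~\ref{thm:main}. Define $\cR_{k,h}$ as $\cL_{k,h}$ was defined in Definition~\ref{def:PQ}, with $\cR$ in place of $\cL$ and each $\theta_\ell$ in place of $\theta^*_\ell$.

\begin{theorem}
{\rm (See \cite[Theorems~9.1,~9.2]{T}.)}
Let $0\le i,j\le d$ with $j-i\ge2$. Then $S_{i,j}$ vanishes on $U_j$, and
\begin{align*}
\sum_{i\le s\le j}\theta^*_s\,\cR_{j,s}\,\cR_{i,s}+\sideset{}{'}\sum_s\cR_{j,s}\,\cL\,\cR_{i,s+1}
\end{align*}
vanishes on $U_i$.
\end{theorem}
\begin{proof}
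Here $E^*_iAE^*_j=0$, so $S_{i,j}$ vanishes on $F_jE^*_jV$. This space is $U_j$ by Corollary~\ref{cor:fac}(ii). Passing from $\Phi$ to $\Phi^\times$ replaces $U_h$ by $U_{d-h}$ and $\theta_h$ by $\theta^*_{d-h}$, exchanges $\cR$ and $\cL$, and replaces $\cL_{d-k,d-h}$ by $\cR_{k,h}$. For the second assertion, apply the first to $\Phi^\times$ with the indices $(d-j,d-i)$. Then substitute $d-s$ for $s$ in the first sum and $d-1-s$ for $s$ in the second.
\end{proof}

\section{Some bijections involving $R,L$}
In this section we consider the powers of the maps $R,L$ for $\Phi$. In \cite{T} they are handled by citing the corresponding result for $\cR,\cL$ \cite[Lemma~6.5]{ITT}. We give the underlying argument instead. It uses the following fact.

\begin{lemma}\label{lem:zero}
{\rm (See \cite[Lemma~4.5]{ITT}.)}
For $0\le i<d$,
\begin{align*}
(V^*_0+\cdots+V^*_i)\cap(V_{i+1}+\cdots+V_d)=0.
\end{align*}
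\end{lemma}

\begin{theorem}
{\rm (See \cite[Theorem~10.1]{T}.)}
For $0\le i\le j\le d$ consider the maps
\begin{align*}
R^{j-i}:V^*_i\to V^*_j,\qquad\qquad L^{j-i}:V^*_j\to V^*_i.
\end{align*}
If $i+j\le d$, the first is injective and the second is surjective. If $i+j\ge d$, the first is surjective and the second is injective. In particular both are bijective if $i+j=d$.
\end{theorem}
\begin{proof}
We may assume $i<j$. First let $i+j=d$. Suppose that $v\in V^*_i$ and $R^{j-i}v=0$, and put $u=\Psi v\in U_i$. By Theorem~\ref{thm:diag} and \eqref{eq:act},
\begin{align*}
0=\cR^{j-i}u=(A-\theta_{j-1}I)\cdots(A-\theta_iI)u.
\end{align*}
So $u$ lies in $V_0+\cdots+V_{d-i-1}$. It also lies in $V^*_0+\cdots+V^*_i$. Lemma~\ref{lem:zero} for $\Phi^\Downarrow$ gives $u=0$, and hence $v=0$. Thus $R^{j-i}:V^*_i\to V^*_j$ is injective. Applying this to $\Phi^\downarrow$ shows that $L^{j-i}:V^*_j\to V^*_i$ is injective. By dimension, both maps are bijective.

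If $i+j\le d$, then $R^{d-i-j}R^{j-i}:V^*_i\to V^*_{d-i}$ is bijective, so $R^{j-i}$ is injective on $V^*_i$. If $i+j\ge d$, then $R^{j-i}R^{i+j-d}:V^*_{d-j}\to V^*_j$ is bijective, so $R^{j-i}V^*_i=V^*_j$. The assertions about $L$ are the assertions about $R$ for $\Phi^\downarrow$.
\end{proof}

\section{Some relations among $R,F,L$}
Our last topic concerning $\Phi$ is independent of Sections~3--7. As in \cite[Section~5]{T} we take blocks of a tridiagonal relation, and we collect the coefficients into one expression.

\begin{lemma}\label{lem:TD}
{\rm (See \cite[Theorems~10.1,~11.1]{ITT}.)}
There are $\beta,\gamma,\gamma^*,\varrho,\varrho^*\in\mathbb F$ with
\begin{align}
[A^3-\gamma A^2-\varrho A,\,A^*]&=(\beta+1)A[A,A^*]A, \label{eq:TD}\\
[A^{*3}-\gamma^*A^{*2}-\varrho^*A^*,\,A]&=(\beta+1)A^*[A^*,A]A^*. \nonumber
\end{align}
Any such scalars satisfy $\gamma^*=\theta^*_{h-1}-\beta\theta^*_h+\theta^*_{h+1}$ for $1\le h\le d-1$.
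\end{lemma}

\noindent Fix such scalars, and define $\theta^*_{-1},\theta^*_{d+1}$ by imposing the last equation at $h=0$ and $h=d$. Subtracting consecutive instances of it gives
\begin{align}
(\beta+1)(\theta^*_h-\theta^*_{h-1})=\theta^*_{h+1}-\theta^*_{h-2}\qquad\qquad(1\le h\le d). \label{eq:beta}
\end{align}
Put
\begin{align*}
g^-_i&=\frac{\theta^*_{i-2}-\theta^*_{i-3}}{\theta^*_{i-2}-\theta^*_i}\quad(2\le i\le d),&
g^+_i&=\frac{\theta^*_i-\theta^*_{i+1}}{\theta^*_i-\theta^*_{i-2}}\quad(2\le i\le d),\\
e^-_i&=\frac{\theta^*_{i-1}-\theta^*_{i-3}}{\theta^*_{i-1}-\theta^*_i}\quad(2\le i\le d),&
e^+_i&=\frac{\theta^*_i-\theta^*_{i+2}}{\theta^*_i-\theta^*_{i-1}}\quad(1\le i\le d-1).
\end{align*}
The values of $e^-_1,e^+_d$ are immaterial, since they will multiply zero. By the {\it mirror image} of an equation in $R,F,L$ we mean the equation obtained by reversing each word and exchanging $R,L$.

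\begin{theorem}
{\rm (See \cite[Theorem~5.1]{T}.)}
The maps $R,F,L$ satisfy {\rm (i)--(iii)} below.
\begin{enumerate}
\item[\rm (i)] Let $2\le i\le d$. Then $g^-_iFL^2+LFL+g^+_iL^2F=\gamma L^2$ on $V^*_i$, and the mirror image holds on $V^*_{i-2}$.
\item[\rm (ii)] Let $1\le i\le d$. Then
\begin{align*}
&e^-_iRL^2+(\beta+2)LRL+e^+_iL^2R+LF^2-\beta FLF+F^2L\\
&\qquad=\gamma(LF+FL)+\varrho L
\end{align*}
on $V^*_i$, and the mirror image holds on $V^*_{i-1}$.
\item[\rm (iii)] Let $0\le i\le d$. Then $(\theta^*_i-\theta^*_{i+1})[F,LR]=(\theta^*_{i-1}-\theta^*_i)[F,RL]$ on $V^*_i$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i), (ii) For $a\ne i$, multiply \eqref{eq:TD} by $E^*_a$ on the left and $E^*_i$ on the right, and divide by $\theta^*_i-\theta^*_a$. This gives
\begin{align*}
\sum_{b,c=0}^d\biggl(1-(\beta+1)\frac{\theta^*_c-\theta^*_b}{\theta^*_i-\theta^*_a}\biggr)E^*_aAE^*_bAE^*_cAE^*_i=E^*_a(\gamma A^2+\varrho A)E^*_i.
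\end{align*}
A summand is zero unless consecutive terms of $(a,b,c,i)$ differ by at most one, and then the product acts on $V^*_i$ as a word in $R,F,L$. The table lists the possibilities for $a=i-2$ and $a=i-1$, with the coefficients evaluated by \eqref{eq:beta}.
\begin{align*}
\begin{array}{ccc|c|c}
a&b&c&\text{word}&\text{coefficient}\\ \hline
i-2&i-2&i-1&FL^2&g^-_i\\
i-2&i-1&i-1&LFL&1\\
i-2&i-1&i&L^2F&g^+_i\\ \hline
i-1&i-2&i-1&RL^2&e^-_i\\
i-1&i&i-1&LRL&\beta+2\\
i-1&i&i+1&L^2R&e^+_i\\
i-1&i&i&LF^2&1\\
i-1&i-1&i&FLF&-\beta\\
i-1&i-1&i-1&F^2L&1
\end{array}
\end{align*}
This proves the equations on $V^*_i$. Reversing $(a,b,c,i)$ leaves the coefficient unchanged, which proves their mirror images.
\medskip

\noindent (iii) To avoid dividing by $\beta+1$, we use a device from the proof of the tridiagonal relations in \cite{ITT}. Choose $M=\sum_{h=0}^d\mu_hE_h$ with $\mu_h-\mu_{h-1}=\theta_h\theta_{h-1}(\theta_h-\theta_{h-1})$ for $1\le h\le d$. Since $E_aA^*E_b=0$ for $|a-b|>1$, comparing blocks gives $A[A,A^*]A=[M,A^*]$. Hence
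\begin{align*}
0=E^*_iA[A,A^*]AE^*_i=\sum_{b,c=0}^d(\theta^*_c-\theta^*_b)E^*_iAE^*_bAE^*_cAE^*_i.
\end{align*}
Only $(b,c)=(i,i+1),(i+1,i),(i,i-1),(i-1,i)$ can contribute. The corresponding words are $FLR$, $LRF$, $FRL$, $RLF$, and (iii) follows.
\end{proof}

\end{document}
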